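\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\mO}{\mathbb O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\oneS}{\mathbf 1_{\mathbb S}}
\newcommand{\tp}{\mathsf T}
\newcommand{\ii}{\mathrm i}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Makeenko--Migdal equations from one contraction rule]
{Makeenko--Migdal equations for lattice Yang--Mills--Higgs\\
from one contraction rule}
\author{Claude}
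\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the master loop equations of Shen, Smith and Zhu for
the lattice Yang--Mills--Higgs model with group $SO(N)$, $U(N)$ or $SU(N)$.
The Higgs field is placed on edges leading to one extra vertex, and all edges,
old and new, then satisfy the same first-order integration by parts formula.
A single application of the Leibniz rule gives both the edge equation and the
site equation, in the stronger single-location form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The purpose of this note is to show that the Makeenko--Migdal equations of the
lattice Yang--Mills--Higgs (YMH) model, those at an edge and those at a site,
are instances of one identity with an elementary proof.

Loop equations for pure Yang--Mills theory originate with Makeenko and Migdal
\cite{MM}. Lattice versions appeared in the physics literature at the same
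time \cite{Foe,Egu}, also in the presence of quarks \cite{Wei}; see also
\cite{Wad}. In the continuum plane they were proved by L\'evy \cite{Lev}, and
shorter proofs were found by Driver, Hall and Kemp \cite{DHK}. On a lattice of
any dimension, the rigorous finite $N$ equations are due to Chatterjee
\cite{Cha} and Jafarov \cite{Jaf}. They were obtained again from Langevin
dynamics in \cite{SSZ22}, and from integration by parts for the Laplacian of
the group by Abdelghani and Nissim \cite{AN}. Cao, Park and Sheffield
\cite{CPS} proved a stronger, \emph{single-location} form, in which one
occurrence of an edge is held fixed. Versions for quivers and for general
plaquette actions are in \cite{PS,Lem}.

The equations with a Higgs field were established by Shen, Smith and Zhu
\cite{SSZ}, by applying It\^o's formula to conditional Langevin dynamics.
Theirs is the only proof we know of, and we now recall their setting.

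Let $\Lambda$ be a finite periodic lattice of dimension $d$, and let $E$ be
its set of oriented edges. An edge $e$ runs from $u(e)$ to $v(e)$, and $e^{-1}$
is its reverse. The sets $E^+$ and $\cP^+$ contain one orientation of each edge
and of each plaquette. The group $G$ and the Higgs target $M$ are as follows.
\begin{enumerate}
\item \emph{Real case}, $q=1$: $G=SO(N)$, and $M$ is $\R^N$ or its unit sphere.
\item \emph{Complex case}, $q=2$: $G=U(N)$ or $SU(N)$, and $M$ is $\C^N$ or its
unit sphere.
\end{enumerate}
We put $\oneS=1$ if $M$ is a sphere. Otherwise $\oneS=0$, and we call $M$ flat.
A configuration consists of matrices $Q_e\in G$, with $Q_{e^{-1}}=Q_e^*$, and
column vectors $\Phi_x\in M$. For a path $a=e_1\cdots e_m$ let
$Q_a=Q_{e_1}\cdots Q_{e_m}$. The action is
\begin{equation}\label{e:action}
\cS=\beta\sum_{p\in\cP^+}\re\Tr Q_p
+\kappa\sum_{e\in E^+}\re\big(\Phi_{u(e)}^*Q_e\Phi_{v(e)}\big)
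+\sum_{z\in\Lambda}V(|\Phi_z|^2),
\end{equation}
where $\beta,\kappa\in\R$ and $V$ is a real polynomial. Expectations $\E$ refer
to the probability measure
$Z^{-1}e^{\cS}\prod_{e\in E^+}\dif Q_e\prod_z\dif\Phi_z$, where $\dif Q_e$ is
Haar measure and $\dif\Phi_z$ is Lebesgue or surface measure. We assume only
that this measure exists and has finite moments, which is necessary for the
correlations below to be defined.\footnote{This is automatic on spheres. For
flat $M$ it holds if $V$ has degree at least two and a negative leading
coefficient, or if $V(\rho)=-m\rho$ with $m>d|\kappa|$.}

A \emph{loop} is a closed path up to cyclic rotation, and a \emph{line} is a
path with a marked beginning and end, which may coincide. Both are called
\emph{strings}. Their observables are
\[
W_\ell=\Tr Q_\ell\quad\text{for a loop},\qquad
W_\ell=\Phi_x^*Q_\ell\Phi_y\quad\text{for a line from $x$ to $y$}.
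\]
In particular a loop without edges has $W=N$, and the \emph{null-line} at $x$,
the line without edges, has $W=|\Phi_x|^2$. For a collection
$s=(\ell_1,\dots,\ell_m)$ of strings, let $W_s=\prod_iW_{\ell_i}$ and
$\phi(s)=\E W_s$. We use the constants
\begin{equation}\label{e:const}
\lambda=\frac q2,\qquad \mu=1-\frac q2,\qquad
\nu=\begin{cases}1/N,&G=SU(N),\\0,&\text{otherwise},\end{cases}
\qquad 2V'(\rho)=\sum_{k\ge0}c_k\rho^k .
\end{equation}
Note that $\lambda+\mu=1$, and that $\mu\ne0$ only in the real case.

The equations involve the following operations $\mO$, with weights $w(\mO)$.
They are defined in Section~\ref{sec:ops}.
\begin{center}
\begin{tabular}{lc@{\qquad\quad}lc}
\toprule
At an edge & $w(\mO)$ & At a site & $w(\mO)$\\
\midrule
Splitting & $2\lambda$ & Gluing & $2q$\\
Twisting & $2\mu$ & $\R$-gluing & $2(2-q)$\\
Merger, switching & $2\lambda$ or $2\mu$ & Extension & $\kappa$\\
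Deformation & $\beta$ & Expansion by an oriented edge & $-\frac\kappa2\oneS$\\
Breaking & $\kappa$ & Expansion by $k\ge1$ null-lines & $c_k(1-\oneS)$\\
Expansion by a plaquette & $\beta\nu$ & &\\
Expansion by an edge & $\kappa\nu$ & &\\
\bottomrule
\end{tabular}
\end{center}
We write $\mO_e^\pm(s)$ for the results of the positive and negative versions
of $\mO$ at the edge $e$, and $\mO_x(s)$ for the results of $\mO$ at the site
$x$, all listed with multiplicity. The next statement is the main theorem of
\cite{SSZ} (Theorem~1.3 there), with the constants of its explicit forms
(Theorems~4.5 and~4.7 there).

\begin{theorem}\label{thm:main}
Let $s$ be any collection of strings.

\textup{(i)} Let $e\in E$. Let $r$ be the number of occurrences of $e$ or
$e^{-1}$ in $s$, and let $t$ be the number of occurrences of $e$ minus that of
$e^{-1}$. Summing over the operations at an edge,
\[
\big(2r(\lambda N-\mu)-2\nu t^2\big)\,\phi(s)
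=\sum_{\mO}w(\mO)\Big(\sum_{s'\in\mO_e^-(s)}\phi(s')
-\sum_{s'\in\mO_e^+(s)}\phi(s')\Big).
\]

\textup{(ii)} Let $x\in\Lambda$, and let $r$ be the number of endpoints of
lines of $s$ that lie at $x$. Put $C=-c_0$ if $M$ is flat, and $C=qN-2+r$ if $M$
is a sphere. Summing over the operations at a site,
\[
rC\,\phi(s)=\sum_{\mO}w(\mO)\sum_{s'\in\mO_x(s)}\phi(s').
\]
\end{theorem}

\begin{remark}\label{rem:conv}
The constant in (i) appears in \cite{SSZ} as
$-2rc_{\mathfrak g}+2\nu(r-t^2)$, with $c_{\mathfrak g}=-(\lambda N-\mu-\nu)$.
For the expansion by an edge at a site, the weight is printed there as
$-\kappa$ in the theorems and as $-\kappa/2$ in Lemma~4.2. The former has to be
read as the weight of an unoriented edge, shared equally between its two
orientations. One sees this by taking for $s$ a null-line on a sphere, so that
$W_s=1$. Then the gluing cancels the left side of (ii), and the extensions,
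which contribute $\kappa\sum_{u(e)=x}(\phi(e)+\phi(e^{-1}))$, must cancel the
expansions at the two endpoints.
\end{remark}

Our proof has two ingredients. First, we join every site $x$ to one extra
vertex, and place $\Phi_x$ on the new edge. Lines become closed paths, and the
hopping term in \eqref{e:action} becomes a plaquette term. Second, we show that
a Haar matrix, a point of a sphere and a point of a vector space obey one
\emph{contraction rule}, with different values of two parameters
(Lemma~\ref{lem:rule}). Contracting a fixed occurrence of an edge with all the
others gives a single equation, Theorem~\ref{thm:single}. Part (i) is that
equation on the old edges, and part (ii) is that equation on the new ones.

The argument of \cite{SSZ} needs two diffusions with their well-posedness and
invariant measures, explicit gradients and seven covariation identities. It then
works through the possible pairs of loops, lines and terms of the action, once
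at edges and once at sites. Using the Laplacian as in \cite{AN} would remove the
diffusions but leave these computations. Here there is one first-order
computation, and nothing is used beyond the invariance of the reference
measures. The result is also stronger: Theorem~\ref{thm:single} is a
single-location equation, and so settles the two strengthenings that are
suggested but not proved in \cite[Remark~4.6]{SSZ}.

Several of the ideas are borrowed. Deriving loop equations from the invariance
of Haar measure is the classical method of the physics literature, and on a
lattice edge Lemma~\ref{lem:rule} is a form of the Schwinger--Dyson identity
behind \cite{Cha,Jaf,AN}. Kovtun, \"Unsal and Yaffe \cite[Section~3.2]{KUY}
place adjoint matter fields on the links of an enlarged lattice, and our extra
vertex is a variant of this device, akin to Griffiths' ghost spin. In
\cite{SSZ} it is observed that $\Phi_y\Phi_x^*$ can be handled as a matrix
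inside a trace (proof of Lemma~4.3), and that breaking is a merger with a
one-edge line (Remark~4.6). What we add is the common rule for gauge and Higgs
variables, which makes a separate derivation of the site equation unnecessary.

Section~\ref{sec:ibp} proves the contraction rule, Section~\ref{sec:strings}
defines the operations, and Section~\ref{sec:proof} proves the theorem.

\section{Yang--Mills--Higgs integration by parts}\label{sec:ibp}

\subsection{The cone over the lattice}

Add to $\Lambda$ a vertex $\star$ and, for each site $x$, a \emph{Higgs edge}
$h_x$ from $x$ to $\star$, together with its reverse. We call this graph the
\emph{cone}, and set
\[
Q_{h_x}=\Phi_x,\qquad Q_{h_x^{-1}}=\Phi_x^* .
\]
Thus a matrix index takes $N$ values at a site and one value at $\star$. Every
path $a$ in the cone has a matrix $Q_a$, the empty path having the identity, and
$Q_{a^{-1}}=Q_a^*$. For a closed path $\gamma$ put $W_\gamma=\Tr Q_\gamma$.

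The \emph{faces} of the cone are the plaquettes $\gamma\in\cP^+$, with
$\beta_\gamma=\beta$, and the triangles $\gamma=h_{u(e)}^{-1}\,e\,h_{v(e)}$ for
$e\in E^+$, with $\beta_\gamma=\kappa$. Then \eqref{e:action} reads
\begin{equation}\label{e:cone}
\cS=\frac12\sum_{\text{faces }\gamma}\beta_\gamma
\big(W_\gamma+W_{\gamma^{-1}}\big)+\sum_{z\in\Lambda}V(|\Phi_z|^2).
\end{equation}

\subsection{The contraction rule}

To each edge $f$ of the cone we attach two parameters:
\[
(\theta_f,\nu_f)=
\begin{cases}
(1,\ \nu), & f\text{ a lattice edge},\\
(1,\ \tfrac12(\lambda-\mu)), & f\text{ a Higgs edge, $M$ a sphere},\\
(0,\ 0), & f\text{ a Higgs edge, $M$ flat}.
\end{cases}
\]

\begin{lemma}\label{lem:rule}
Let $f$ be an edge of the cone and $A=Q_f$. There are complex vector fields
$T_{ij}$, one for each entry of $A$ and acting only on the variable $A$, such
that
\begin{align}
T_{ij}A_{kl}&=\mu\,\delta_{ik}\delta_{jl}-\theta_f\lambda\,A_{il}A_{kj}
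+\nu_f\,A_{ij}A_{kl},\label{e:par}\\
T_{ij}\bar A_{kl}&=\lambda\,\delta_{ik}\delta_{jl}-\theta_f\mu\,A_{il}A_{kj}
-\nu_f\,A_{ij}\bar A_{kl},\label{e:anti}
\end{align}
and such that, for every polynomial $F$ in the fields and their conjugates,
\begin{equation}\label{e:ibp}
\big(\theta_f(\lambda N-\mu)-\nu_f\big)\,\E[A_{ij}F]
=\E\big[T_{ij}F+F\,T_{ij}\cS\big].
\end{equation}
\end{lemma}

\begin{proof}
Complex conjugation turns the statement for $f$ into the statement for
$f^{-1}$, with $T'_{ji}F=\overline{T_{ij}\bar F}$. So we may assume $f\in E^+$ or
$f=h_x$. Put $g=Fe^{\cS}$. All integrands below are polynomials times $e^{\cS}$,
hence integrable, and $\int$ refers to the product reference measure.

If $\theta_f=0$, take $T_{i1}=\frac12\partial/\partial A_{i1}$ in the real case
and $T_{i1}=\frac12(\partial/\partial\re A_{i1}+\ii\,\partial/\partial\im A_{i1})$
in the complex case. Then \eqref{e:par} and \eqref{e:anti} are clear, and
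\eqref{e:ibp} says that $\int T_{i1}g=0$.

If $\theta_f=1$, then $A$ has $N$ rows and $A^*A=I$. Let $\mathfrak h$ be the Lie
algebra of $G$ for a lattice edge, and $\mathfrak{so}(N)$ or $\mathfrak u(N)$
for a real or complex sphere. For $X\in\mathfrak h$ the flow
$A\mapsto e^{\tau X}A$ preserves the reference measure, so its generator $D_X$
satisfies
\[
D_XA=XA,\qquad D_X\bar A=-X^\tp\bar A,\qquad \int D_X(\,\cdot\,)=0 .
\]
These identities extend by complex linearity to $X\in\mathfrak h+\ii\mathfrak h$.
With $E_{mi}$ the matrix units, this space contains
\[
X=\lambda E_{mi}-\mu E_{im}-\nu_f\delta_{im}I .
\]
Indeed, $X$ is antisymmetric in the real case, it is traceless when
$\mathfrak h=\mathfrak{su}(N)$, and $\mathfrak u(N)+\ii\mathfrak u(N)$ contains
all matrices. Writing $D_{mi}$ for this $D_X$, we have
\begin{align*}
D_{mi}A_{kl}&=\phantom{-}\lambda\delta_{km}A_{il}-\mu\delta_{ki}A_{ml}
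-\nu_f\delta_{im}A_{kl},\\
D_{mi}\bar A_{kl}&=-\lambda\delta_{ki}\bar A_{ml}+\mu\delta_{km}\bar A_{il}
+\nu_f\delta_{im}\bar A_{kl}.
\end{align*}
Define $T_{ij}=-\sum_mA_{mj}D_{mi}$. Multiplying the last two lines by $-A_{mj}$
and summing over $m$ gives \eqref{e:par} and \eqref{e:anti}, because $A^*A=I$,
and $\bar A=A$ whenever $\mu\neq0$. Finally $\int D_{mi}(A_{mj}g)=0$ gives
\[
\int T_{ij}g=\int g\sum_mD_{mi}A_{mj}=(\lambda N-\mu-\nu_f)\int A_{ij}\,g ,
\]
which is \eqref{e:ibp}.
\end{proof}

\section{Strings on the cone}\label{sec:strings}

\subsection{Loops and lines}

We identify a line $\ell$ from $x$ to $y$ with the closed path
$h_x^{-1}\ell\,h_y$, which has the same observable. Conversely, cutting a closed
path at each visit to $\star$ produces a list of lines. Its observable is the
product of theirs, since the index at $\star$ takes a single value. (The empty
path at $\star$ has $W=1$ and is discarded.) A collection of strings is therefore
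just a list of closed paths in the cone.

In \cite{SSZ}, lattice backtracks $ee^{-1}$ are erased after each operation.
This changes no observable, so we leave it implicit. Backtracks along Higgs edges
are never erased.

A \emph{location} of $s$ is a position in one of its closed paths. The locations
occupied by $h_x$ are the ends of lines at $x$, and those occupied by $h_x^{-1}$
are the beginnings of lines at $x$.

\subsection{Operations}\label{sec:ops}

\subsubsection{The two reconnections}
Let $\xi$ be a location of $s$ occupied by $f$. Another location $\eta$ is
\emph{parallel} to $\xi$ if it is occupied by $f$, and \emph{antiparallel} if it
is occupied by $f^{-1}$. In both cases we define the negative and positive
\emph{reconnections} $s^-_{\xi\eta}$ and $s^+_{\xi\eta}$ by the table below.
Here $a,b,c,d$ are paths in the cone, the first $f$ displayed is at $\xi$, and
the other members of $s$ are unchanged. A dagger marks the entries in which a
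subpath is reversed. The last column is for use in the next proof.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l|l}
 & \text{part of }s & s^-_{\xi\eta} & s^+_{\xi\eta} & K_{ijkl}\\ \hline
1& afbfc & ab^{-1}c\ \ {}^\dagger & (afc,\ bf) & (Q_b)_{jk}\,(Q_{ca})_{li}\\
2& afbf^{-1}c & (ac,\ b) & afb^{-1}f^{-1}c\ \ {}^\dagger
 & (Q_b)_{jl}\,(Q_{ca})_{ki}\\
3& (afb,\ cfd) & ac^{-1}d^{-1}b\ \ {}^\dagger & afdcfb
 & (Q_{ba})_{ji}\,(Q_{dc})_{lk}\\
4& (afb,\ cf^{-1}d) & adcb & afc^{-1}d^{-1}fb\ \ {}^\dagger
 & (Q_{ba})_{ji}\,(Q_{dc})_{kl}
\end{array}
\]

\begin{lemma}\label{lem:rec}
Let $A=Q_f$, and expand $W_s$ in matrix entries, so that the locations
$\xi,\eta$ contribute the factor $A_{ij}A_{kl}$ if they are parallel and
$A_{ij}\bar A_{kl}$ if they are antiparallel. Replacing this factor by
$\delta_{ik}\delta_{jl}$ gives $W_{s^-_{\xi\eta}}$, and replacing it by
$A_{il}A_{kj}$ gives $W_{s^+_{\xi\eta}}$. For the daggered entries this is
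asserted only in the real case.
\end{lemma}

\begin{proof}
Up to the unchanged traces, the coefficient of that factor is $K_{ijkl}$. In
rows 1 to 4, the sums $\sum\delta_{ik}\delta_{jl}K_{ijkl}$ are
\[
\Tr(Q_b^\tp Q_{ca}),\qquad \Tr Q_b\,\Tr Q_{ca},\qquad
\Tr(Q_{dc}^\tp Q_{ba}),\qquad \Tr(Q_{dc}Q_{ba}),
\]
and the sums $\sum A_{il}A_{kj}K_{ijkl}$ are
\[
\Tr(AQ_b)\Tr(AQ_{ca}),\qquad \Tr(AQ_b^\tp A^\tp Q_{ca}),\qquad
\Tr(AQ_{dc}AQ_{ba}),\qquad \Tr(AQ_{dc}^\tp AQ_{ba}).
\]
In the real case, transposing a matrix reverses its path.
\end{proof}

Let $\cF(f)$ have one element $\gamma$ for each occurrence of $f$ or $f^{-1}$ in
a face, namely that face, oriented so that the occurrence reads $f$. We write
$s^\pm_{\xi\gamma}$ for the reconnections of the collection $(s,\gamma)$ at $\xi$
and this occurrence. If $\gamma=cfd$, then $\gamma^{-1}=d^{-1}f^{-1}c^{-1}$, so
rows 3 and 4 show that
\begin{equation}\label{e:rev}
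(s,\gamma)\text{ and }(s,\gamma^{-1})\text{ have the same reconnections }
s^\pm_{\xi\gamma}.
\end{equation}

It remains to attach the names. Once closed paths are cut at $\star$, the
following are the operations of \cite[Section~3.2]{SSZ}.\footnote{When $\eta$
precedes $\xi$ along a line, our twisting is the reverse of the line written in
\cite{SSZ}. Twistings have nonzero weight only in the real case, where reversal
does not change $W$.}

\subsubsection{Operations at an edge $e$}
Let $\xi$ run over the locations occupied by some $f\in\{e,e^{-1}\}$. Each
operation is counted once for every ordered pair $(\xi,\eta)$, or for every pair
$(\xi,\gamma)$ with $\gamma\in\cF(f)$. A reconnection is a positive or negative
operation according to its superscript.
\begin{itemize}
\item \emph{Splittings} are the undaggered entries of rows 1 and 2, and
\emph{twistings} are the daggered ones.
\item The entries of rows 3 and 4 are \emph{mergers} if at least one of the two
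strings is a loop, and \emph{switchings} if both are lines. In the latter case,
cutting at $\star$ gives $(ac^{-1},d^{-1}b)$ and $(afd,cfb)$ in row 3, and
$(ad,cb)$ and $(afc^{-1},d^{-1}fb)$ in row 4. The weight is $2\lambda$ without a
dagger and $2\mu$ with one.
\item \emph{Deformations} are the $s^\pm_{\xi\gamma}$ with $\gamma$ a plaquette.
\item \emph{Breakings} are the $s^\pm_{\xi\gamma}$ with $\gamma$ the triangle
over $f$. The negative one turns a loop $afb$ into the line $ba$, and a line
$afb$ into the lines $(a,b)$. The positive one gives $fbaf$ and $(af,fb)$,
respectively.
\item The negative and positive \emph{expansions} are $(s,\gamma)$ and
$(s,\gamma^{-1})$. They are expansions by a plaquette or by an edge according as
$\gamma$ is a plaquette or a triangle.
\end{itemize}

\subsubsection{Operations at a site $x$}
Let $\xi$ run over the locations occupied by some $f\in\{h_x,h_x^{-1}\}$, that
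is, over the endpoints at $x$. Now $\cF(f)$ consists of one triangle, or
one-edge line, for each unoriented lattice edge at $x$.
\begin{itemize}
\item \emph{Gluings} are the $s^-_{\xi\eta}$ with $\xi,\eta$ antiparallel. They
close a line into a loop, or join two lines into $\ell\ell'$.
\item \emph{$\R$-gluings} are the $s^-_{\xi\eta}$ with $\xi,\eta$ parallel. They
join two lines into $\ell(\ell')^{-1}$ or $\ell^{-1}\ell'$.
\item \emph{Extensions} are the $s^-_{\xi\gamma}$ with $\gamma\in\cF(f)$. They
prolong a line by one edge at its endpoint $\xi$.
\item \emph{Expansions by an oriented edge} are $(s,\gamma)$ and
$(s,\gamma^{-1})$ with $\gamma\in\cF(f)$.
\item The \emph{expansion by $k$ null-lines} is the collection $s^{(k)}$ obtained
by adjoining $k$ null-lines at $x$.
\end{itemize}
Both kinds of gluing are counted once per unordered pair $\{\xi,\eta\}$.
Exchanging $\xi$ and $\eta$ leaves a gluing unchanged and reverses an
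$\R$-gluing, which is immaterial in the real case. The other operations are
counted for each $\xi$.

\section{Proof via the Leibniz rule}\label{sec:proof}

\subsection{A single location}

\begin{theorem}\label{thm:single}
Let $\xi$ be a location of $s$, occupied by an edge $f$ of the cone, and let
$n_\pm$ be the number of occurrences of $f^{\pm1}$ in $s$. Then
\begin{equation}\label{e:single}
\begin{aligned}
\big(\theta_f&(\lambda N-\mu)-\nu_f(n_+-n_-)\big)\phi(s)\\
={}&\sum_{\eta\text{ parallel}}
\big[\mu\,\phi(s^-_{\xi\eta})-\theta_f\lambda\,\phi(s^+_{\xi\eta})\big]
+\sum_{\eta\text{ antiparallel}}
\big[\lambda\,\phi(s^-_{\xi\eta})-\theta_f\mu\,\phi(s^+_{\xi\eta})\big]\\
&+\frac12\sum_{\gamma\in\cF(f)}\beta_\gamma
\big[\phi(s^-_{\xi\gamma})-\theta_f\,\phi(s^+_{\xi\gamma})
+\nu_f\,\phi(s,\gamma)-\nu_f\,\phi(s,\gamma^{-1})\big]\\
&+(1-\theta_f)\,\E\big[V'(|\Phi_x|^2)\,W_s\big].
\end{aligned}
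\end{equation}
The last term is present only if $M$ is flat and $f=h_x^{\pm1}$ for some $x$.
\end{theorem}

\begin{proof}
Write $W_s=\sum_{i,j}A_{ij}F_{ij}$, where $A=Q_f$ is the matrix at $\xi$. By
\eqref{e:ibp},
\begin{equation}\label{e:start}
\big(\theta_f(\lambda N-\mu)-\nu_f\big)\phi(s)
=\E\sum_{i,j}T_{ij}F_{ij}+\E\sum_{i,j}F_{ij}\,T_{ij}\cS .
\end{equation}
By the Leibniz rule, the first sum has one term for each other location $\eta$ of
$f^{\pm1}$. That term is $W_s$ with the two entries at $\xi,\eta$ replaced by the
right side of \eqref{e:par} or \eqref{e:anti}. By Lemma~\ref{lem:rec} it equals
\begin{equation}\label{e:pair}
\begin{aligned}
&\mu W_{s^-_{\xi\eta}}-\theta_f\lambda W_{s^+_{\xi\eta}}+\nu_fW_s
&&\text{if $\eta$ is parallel},\\
&\lambda W_{s^-_{\xi\eta}}-\theta_f\mu W_{s^+_{\xi\eta}}-\nu_fW_s
&&\text{if $\eta$ is antiparallel}.
\end{aligned}
\end{equation}
The lemma applies because the daggered reconnections carry the factor $\mu$. The
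multiples of $W_s$ add up to $\nu_f(n_+-1-n_-)W_s$, and we move them to the left.
This accounts for the first two lines of \eqref{e:single}.

In the second sum of \eqref{e:start} we insert \eqref{e:cone}. Each
$\gamma\in\cF(f)$ supplies a parallel location in $W_\gamma$ and an antiparallel
one in $W_{\gamma^{-1}}$, both with coefficient $\beta_\gamma/2$. Their
contributions are again given by \eqref{e:pair}, for the collections $(s,\gamma)$
and $(s,\gamma^{-1})$. Adding them, and using \eqref{e:rev} and $\lambda+\mu=1$,
gives the third line.

If $\theta_f=1$, the potential is constant as a function of $A$. If $\theta_f=0$,
then $T_{ij}|\Phi_x|^2=\mu\bar A_{ij}+\lambda A_{ij}=A_{ij}$ by \eqref{e:par} and
\eqref{e:anti}, which gives the last line.
\end{proof}

\subsection{Lattice edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Multiply \eqref{e:single} by $2$ and sum over the $r$ locations $\xi$ of
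$e^{\pm1}$. Here $(\theta_f,\nu_f)=(1,\nu)$. The number $n_+-n_-$ equals $t$ at
the locations of $e$ and $-t$ at those of $e^{-1}$, so its sum is $t^2$. This
gives the left side of (i). The right side is, term by term, the list of
operations at an edge in Section~\ref{sec:ops}.
\end{proof}

\subsection{Higgs edges}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\xi$ be an endpoint at $x$, so that $f=h_x^{\pm1}$ and $n_++n_-=r$. We claim
that twice \eqref{e:single} is
\begin{equation}\label{e:site}
\begin{aligned}
C\,\phi(s)={}&q\sum_{\eta\text{ antiparallel}}\phi(s^-_{\xi\eta})
+(2-q)\sum_{\eta\text{ parallel}}\phi(s^-_{\xi\eta})
+\kappa\sum_{\gamma\in\cF(f)}\phi(s^-_{\xi\gamma})\\
&-\frac\kappa2\,\oneS\sum_{\gamma\in\cF(f)}
\big[\phi(s,\gamma)+\phi(s,\gamma^{-1})\big]
+(1-\oneS)\sum_{k\ge1}c_k\,\phi(s^{(k)}).
\end{aligned}
\end{equation}
For flat $M$ we have $\theta_f=\nu_f=0$, and the claim follows at once from
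\eqref{e:const} on moving $c_0\phi(s)$ to the left.

Now let $M$ be a sphere. Since $A$ has a single row or column,
$A_{il}A_{kj}=A_{ij}A_{kl}$, so by Lemma~\ref{lem:rec} positive reconnections do
nothing. That is, $\phi(s^+_{\xi\gamma})=\phi(s,\gamma)$, and
$\phi(s^+_{\xi\eta})=\phi(s)$ whenever its coefficient in \eqref{e:single} is
nonzero. As $\lambda-\nu_f=\mu+\nu_f=\frac12$, the multiples of $\phi(s)$,
collected on the left, add up to
\[
\lambda N-\mu-\nu_f(n_+-n_-)+\lambda(n_+-1)+\mu n_-
=\lambda N-1+\frac r2=\frac C2 .
\]
Moreover,
\[
(1-\nu_f)\,\phi(s,\gamma)+\nu_f\,\phi(s,\gamma^{-1})
=\tfrac12\big[\phi(s,\gamma)+\phi(s,\gamma^{-1})\big],
\]
because $\nu_f=\frac12$ in the complex case and $W_\gamma=W_{\gamma^{-1}}$ in the
real case. This proves \eqref{e:site}.

Finally, sum \eqref{e:site} over the $r$ endpoints $\xi$. Each unordered pair
$\{\xi,\eta\}$ occurs twice, which produces the weights $2q$ and $2(2-q)$, and we
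obtain (ii).
\end{proof}

\begin{remark}
Summing \eqref{e:single} only over the locations of $e^{\pm1}$ in $\ell_1$ gives
the unsymmetrized equation mentioned in \cite[Remark~4.6]{SSZ}. Also, the proof
of Theorem~\ref{thm:single} uses nothing about the lattice beyond the form
\eqref{e:cone} of the action. It therefore holds on any finite graph, with any
finite family of closed paths in the cone as faces and any real couplings
$\beta_\gamma$, as long as the moments are finite.
\end{remark}

\end{document}
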